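# A short proof of Weinkove's theorems on the Calabi–Yau equation on almost-Kähler four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinkove proved that all a priori estimates for the Calabi–Yau equation on an almost-Kähler four-manifold follow from a bound on a scalar potential, and that the equation is solvable when the Nijenhuis tensor is small in $L^1$. We give short proofs of both theorems. The estimates come from one elementary identity in a frame of $(1,0)$-vectors. Existence follows from a gap estimate that uses linear theory only for the background metric.

## 1. Introduction

Let $(M,\omega,J)$ be a closed connected almost-Kähler four-manifold, with metric $g=\omega(\cdot,J\cdot)$ and Nijenhuis tensor
$$N(X,Y)=[X,Y]+J[JX,Y]+J[X,JY]-[JX,JY].$$
Given $F\in C^\infty(M)$, a *solution* is a smooth closed positive $(1,1)$-form $\omega'$ with
$$\omega'^2=e^F\omega^2. \tag{1}$$
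Write $g'=\omega'(\cdot,J\cdot)$. If $[\omega']=[\omega]$, the almost-Kähler potential $\phi_1$ is defined up to a constant by
$$\tfrac14\Delta_{g'}\phi_1=1-\frac{\omega\wedge\omega'}{\omega'^2},$$
where $\Delta_{g'}$ is the Laplace–Beltrami operator. Let $H^+_\omega\subset H^2(M;\mathbb R)$ be the space of classes of self-dual $g$-harmonic forms. It contains $[\omega]$ and has dimension $b^+(M)$.

We prove both main theorems of Weinkove [W].

**Theorem 1.** *Let $\omega'$ be a solution with $[\omega']=[\omega]$. There are constants $K_i$, depending only on $(M,\omega,J)$, $F$ and $\operatorname{osc}_M\phi_1$, such that $\omega'\ge K_0^{-1}\omega$ and $\|\omega'\|_{C^i(g)}\le K_i$ for all $i\ge0$.*

**Theorem 2.** *Suppose $\int_Me^F\omega^2=\int_M\omega^2$. There is $\epsilon>0$, depending only on $g$ and $\|F\|_{C^2(g)}$, such that if $\|N\|_{L^1(g)}<\epsilon$, then (1) has a solution with $[\omega']\in H^+_\omega$. If $b^+(M)=1$, then $[\omega']=[\omega]$.*

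### Previous proofs

The proof in [W] has three analytic parts: a long calculation with the Levi-Civita connection to bound $\operatorname{tr}_gg'$, an Evans–Krylov estimate, and a Moser iteration for $\phi_1$. The case $b^+>1$ needs a further argument.

Tosatti, Weinkove and Yau [TWY] simplified the first part using the canonical connections of $g$ and $g'$ and their curvature identities. They also proved a Calabi-type third-order estimate. They extended Theorem 1 to taming forms and to all dimensions, assuming only an integral bound on the potential.

Tosatti, Wang, Weinkove and Yang [TWWY] derived the Hölder estimate from Evans–Krylov–Caffarelli theory. Tosatti and Weinkove [TW2], following Székelyhidi, used the Aleksandrov–Bakelman–Pucci (ABP) estimate to reduce the bound on $\phi_1$ to much weaker integral bounds. The preprint [WZZZ] studies (1) without a smallness hypothesis, as a generalized Monge–Ampère equation. We use none of these results.

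### What is new

The contribution is the proof, which is simpler in each of the three parts.

1. **The trace estimate uses no connection, curvature or torsion identity.** We exchange indices four times in a frame of $(1,0)$-vectors (Lemma 3). Only the brackets $[e_a,\bar e_b]$ and $[e_a,e_b]^{1,0}$ occur, and for every $J$ these can be made to vanish at a given point. The Nijenhuis tensor never appears.
2. **The same identity gives all higher estimates.** It is an elliptic system for the matrix of $\omega'$ with scalar principal part. Rescaling then reduces the gradient bound to a few lines on $\mathbb C^2$. We need neither Evans–Krylov theory nor a third-order calculation for non-integrable $J$.
3. **Theorem 2 needs no Moser iteration and no ABP estimate.** It follows from a gap estimate (Proposition 8) that treats all values of $b^+$ at once. The choice of $\epsilon$ does not involve any Hölder estimate for $\omega'$.

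The constants $K_i$ with $i\ge1$ come from a compactness argument, so they are not explicit. They play no role in the choice of $\epsilon$.

Several ideas are borrowed. The maximum principle argument is that of Aubin [A] and Yau [Y], in its well-known largest-eigenvalue form. Frames that are holomorphic to first order at a point are a known tool; see [Yu]. Rescaling to the Liouville theorem of Riebesehl and Schulz [RS] is familiar in Kähler geometry; see [HT]. We prove the case we need, using Calabi's identity in the form given in [PSS]. That a trace estimate can imply a bound on the potential was observed by Weinkove, using Moser iteration; see [TW1, §4] and [TWY, §5]. The potential $u$ in §6 is $\phi_0$ of [W], and the openness argument is Donaldson's [D, Proposition 1].

## 2. Conventions and standard facts

For a closed positive $(1,1)$-form $\chi$, a 2-form $\beta$ and a function $v$, put
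$$\operatorname{tr}_\chi\beta=\frac{2\,\chi\wedge\beta}{\chi^2},\qquad d^cv=-\tfrac12\,dv\circ J,\qquad \Delta_\chi v=\operatorname{tr}_\chi dd^cv .$$
Since $\chi\wedge d^cv=\frac12*dv$, the operator $\Delta_\chi$ is half the Laplace–Beltrami operator. We write $\Delta=\Delta_\omega$ and $\Delta'=\Delta_{\omega'}$. Thus
$$\Delta'\phi_1=2-\operatorname{tr}_{\omega'}\omega. \tag{2}$$

Let $P\beta$ be the part of $\beta$ of type $(2,0)+(0,2)$. We have $dd^cv=i\,d\big((dv)^{0,1}\big)$, and $N(X,Y)=4[X,Y]^{0,1}$ for $(1,0)$-fields $X,Y$. Hence
$$dd^cv(X,\bar Y)=i\big(X\bar Yv-[X,\bar Y]^{0,1}v\big),\qquad P\,dd^cv=\tfrac14\,dv\big(JN(\cdot,\cdot)\big). \tag{3}$$
The self-dual part of $\beta$ for the metric $\chi(\cdot,J\cdot)$ is
$$\beta^+=\tfrac12(\operatorname{tr}_\chi\beta)\,\chi+P\beta. \tag{4}$$

We use the following linear theory.

- For scalar linear elliptic equations: the strong maximum principle, the $W^{2,p}$ estimates, and Schauder estimates and regularity [GT, Chapters 3, 6, 9].
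- On a closed oriented Riemannian four-manifold, $d^+\oplus d^*$ is elliptic on 1-forms, and its kernel consists of the harmonic 1-forms. In Hölder spaces, the image of $d^+$ is the $L^2$-orthogonal complement of the harmonic forms among the self-dual forms [DK, §1.1].
- The heat kernel of a closed connected manifold is smooth and strictly positive for $t>0$.

A constant is *uniform* if it depends only on $g$ and an upper bound for $\|F\|_{C^2(g)}$. The form $\omega$ is closed and self-dual, hence harmonic, and its pointwise norm is a universal constant. So all derivatives of $\omega$, $J$ and $N$ are bounded in terms of $g$ alone.

## 3. The basic identity

Let $e_1,e_2$ be any local frame of $T^{1,0}M$, with dual coframe $\theta^1,\theta^2$. Write
$$\omega=iG_{a\bar b}\,\theta^a\wedge\bar\theta^b,\qquad \omega'=ih_{a\bar b}\,\theta^a\wedge\bar\theta^b,$$
and let $h^{a\bar b}$ be the inverse of $h$. Equation (1) becomes
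$$\log\det h=f,\qquad f:=F+\log\det G.$$

Let $T$ denote the frame components of $[e_a,\bar e_b]$ and $[e_a,e_b]^{1,0}$, together with their conjugates. Let $D$ denote differentiation by any of the $e_a,\bar e_a$. From now on, $*$ denotes a bilinear expression with universal constant coefficients.

**Lemma 3.** *Every $C^2$ closed positive $(1,1)$-form solving (1) satisfies*
$$e_ah_{b\bar k}-e_bh_{a\bar k}=T*h,\qquad \bar e_ah_{k\bar b}-\bar e_bh_{k\bar a}=T*h, \tag{5}$$
*and*
$$h^{a\bar b}e_a\bar e_bh_{j\bar k}=h^{a\bar m}h^{l\bar b}(e_jh_{l\bar m})(\bar e_kh_{a\bar b})+e_j\bar e_kf+h^{-1}*(T*Dh+DT*h). \tag{6}$$

*Proof.* Since $\omega'$ has type $(1,1)$, the equation $d\omega'(e_a,e_b,\bar e_k)=0$ reads
$$i(e_ah_{b\bar k}-e_bh_{a\bar k})=\omega'([e_a,e_b]^{1,0},\bar e_k)-\omega'([e_a,\bar e_k],e_b)+\omega'([e_b,\bar e_k],e_a).$$
This and its conjugate give (5). Now use (5) and $[e_a,\bar e_b]h=T*Dh$ alternately. Modulo terms $T*Dh+DT*h$, we get
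$$e_a\bar e_bh_{j\bar k}\equiv e_a\bar e_kh_{j\bar b}\equiv\bar e_ke_ah_{j\bar b}\equiv\bar e_ke_jh_{a\bar b}\equiv e_j\bar e_kh_{a\bar b}.$$
Contract with $h^{a\bar b}$. Then (6) follows, because applying $e_j\bar e_k$ to $\log\det h=f$ gives
$$h^{a\bar b}e_j\bar e_kh_{a\bar b}-h^{a\bar m}h^{l\bar b}(e_jh_{l\bar m})(\bar e_kh_{a\bar b})=e_j\bar e_kf.\qquad\square$$

**Lemma 4.** *Every $\omega$-unitary basis of $T^{1,0}_pM$ extends to a local frame with $T(p)=0$, whose derivatives at $p$ are bounded in terms of $g$.*

*Proof.* The condition $T(p)=0$ says that each $d\theta^a$ has type $(0,2)$ at $p$.

Extend the dual basis with constant coefficients in $g$-normal coordinates at $p$, and take $(1,0)$-parts. This gives a coframe $\vartheta^a$. At $p$, the part of $d\vartheta^a$ of type $(2,0)+(1,1)$ can be written as $\alpha^a_b\wedge\vartheta^b$, with complex covectors $\alpha^a_b$ bounded in terms of $g$. Let $\ell^a_b$ be the linear function of the coordinates with $\ell^a_b(p)=0$ and $d\ell^a_b(p)=\alpha^a_b$. Then $\theta^a=\vartheta^a-\ell^a_b\vartheta^b$ is the required coframe. $\square$

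## 4. The trace estimate

**Proposition 5.** *There is a uniform $A>0$ with the following property. Let $\omega'$ be a solution, and suppose $\psi\in C^\infty(M)$ and a constant $B$ satisfy*
$$\Delta'\psi\le B-\tfrac12\operatorname{tr}_{\omega'}\omega.$$
*Then*
$$\operatorname{tr}_\omega\omega'\le 8B\,e^{\sup F}e^{A(\psi-\inf\psi)}.$$

*Proof.* Let $\lambda_1\ge\lambda_2>0$ be the eigenvalues of $\omega'$ with respect to $\omega$, and put $\tau=\operatorname{tr}_{\omega'}\omega=\lambda_1^{-1}+\lambda_2^{-1}$. With $A$ to be chosen, let $p$ be a maximum point of the continuous function $\log\lambda_1-A\psi$.

By Lemma 4, choose a frame in which $T=0$, $G=I$ and $h=\operatorname{diag}(\lambda_1,\lambda_2)$ at $p$. Near $p$ we have $h_{1\bar1}/G_{1\bar1}\le\lambda_1$, with equality at $p$. So the smooth function
$$Q=\log h_{1\bar1}-\log G_{1\bar1}-A\psi$$
has a local maximum at $p$.

We compute at $p$, where $\Delta'=\sum_a\lambda_a^{-1}e_a\bar e_a$ by (3). Use (6) with $j=k=1$ and the fact that $\lambda_1\tau\ge1$. For a uniform $C$,
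$$\Delta'h_{1\bar1}\ \ge\ \sum_{a,b}\frac{|e_1h_{b\bar a}|^2}{\lambda_a\lambda_b}-C\lambda_1\tau\ \ge\ \sum_b\frac{|e_bh_{1\bar1}|^2}{\lambda_1\lambda_b}-C\lambda_1\tau .$$
In the second step we kept only $a=1$ and used $e_1h_{b\bar1}=e_bh_{1\bar1}$, which follows from (5). Therefore
$$\Delta'\log h_{1\bar1}=\frac{\Delta'h_{1\bar1}}{\lambda_1}-\sum_b\frac{|e_bh_{1\bar1}|^2}{\lambda_1^2\lambda_b}\ge-C\tau .$$
Also $|\Delta'\log G_{1\bar1}|\le C\tau$. Hence, for a uniform $C_1>0$ independent of $A$,
$$0\ge\Delta'Q\ge(A/2-C_1)\tau-AB.$$

Take $A=4C_1$. Then $\tau(p)\le4B$. Since $\lambda_1+\lambda_2=e^F\tau$ by (1), we get $\lambda_1(p)\le4Be^{\sup F}$. By the choice of $p$,
$$\operatorname{tr}_\omega\omega'\le2\lambda_1\le2\lambda_1(p)\,e^{A(\psi-\psi(p))}$$
on $M$, and the result follows. $\square$

## 5. Higher estimates and the proof of Theorem 1

In real coordinates, (6) has the form
$$a^{\mu\nu}(x,h)\,\partial_\mu\partial_\nu h_{j\bar k}=E_{j\bar k}(x,h,\partial h).$$
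Here $a^{\mu\nu}=\operatorname{Re}(h^{a\bar b}e_a^\mu\bar e_b^\nu)$ is positive definite, and $a,E$ are smooth functions determined by the frame and $f$. Viewing this as a scalar linear equation for each entry of $h$ gives two facts.

**(R1)** *A solution of class $C^{2,1/2}$ is smooth.* This follows by iterating Schauder regularity.

**(R2)** *Suppose the frame, the coframe and $f$ are bounded in every $C^k$ on a ball. Then bounds on $h$, $h^{-1}$ and $\partial h$ give bounds on all derivatives of $h$ on any smaller ball.* Indeed, the coefficients are Lipschitz and the right side is bounded. The $W^{2,8}$ estimate bounds $h$ in $C^{1,1/2}$, and the Schauder estimates then apply repeatedly.

**Proposition 6.** *Fix $(M,\omega,J)$, a constant $K$, and a set of functions $F$ that is bounded in every $C^k$. The corresponding solutions with $\operatorname{tr}_\omega\omega'\le K$ satisfy $\omega'\ge K^{-1}e^{\inf F}\omega$ and form a bounded set in every $C^k$.*

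*Proof.* The lower bound follows from $\lambda_1\lambda_2=e^F$ and $\lambda_1\le K$. By (R2), it remains to bound
$$S=|\nabla\omega'|^2_{g'},$$
where $\nabla$ is the Levi-Civita connection of $g$. Suppose instead that there are solutions $\omega'_n$ and points $p_n\to p$ with
$$\max_MS_n=S_n(p_n)=r_n^{-2}\to\infty.$$

*Step 1: rescaling.* Fix a frame $e_a$ near $p$, and smooth complex coordinates $z$ centred at $p$ with $e_a(p)=\partial/\partial z^a$. Pull everything back by $\sigma_n(z)=z(p_n)+r_nz$. Multiply the metrics and 2-forms by $r_n^{-2}$, and the frame by $r_n$. Then $h_n$, $f_n$ and $S_n$ are replaced by $h_n\circ\sigma_n$, $f_n\circ\sigma_n$ and $r_n^2S_n\circ\sigma_n$. The last function is at most $1$, and equals $1$ at the origin.

The rescaled frames converge to $\partial/\partial z^a$ in $C^\infty_{\rm loc}(\mathbb C^2)$. Likewise, the rescaled background metrics converge to a constant metric, and a subsequence of $f_n\circ\sigma_n$ converges to a constant. The matrices $h_n\circ\sigma_n$, their inverses and their first derivatives are locally bounded, independently of $n$. So by (R2), a subsequence converges in $C^\infty_{\rm loc}$.

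The limit is a Kähler form $\hat\omega=ih_{a\bar b}\,dz^a\wedge d\bar z^b$ on $\mathbb C^2$, with $h$ and $h^{-1}$ bounded and $\det h$ constant. In particular it is Ricci-flat. With $\nabla$ now the flat connection, $S=|\nabla\hat\omega|^2_{\hat\omega}$ satisfies $S\le1=S(0)$.

*Step 2: $S$ is constant.* Let $\hat\nabla$ be the Levi-Civita connection of $\hat\omega$, and let $R$ be its curvature. The tensor $\Gamma=\hat\nabla-\nabla$ has components $\Gamma^j_{ab}=h^{j\bar m}\partial_ah_{b\bar m}$. So $S$ is a constant multiple of $|\Gamma|^2_{\hat\omega}$. Since $\hat\nabla_{\bar l}\Gamma^j_{ab}=\partial_{\bar l}\Gamma^j_{ab}=-R_{a\bar lb}{}^j$, the Bianchi identity gives
$$h^{k\bar l}\hat\nabla_k\hat\nabla_{\bar l}\Gamma^j_{ab}=-\hat\nabla_a\mathrm{Ric}_b{}^j=0.$$
Exchanging the two derivatives on the left adds only Ricci terms, which vanish. Thus the rough Laplacian of $\Gamma$ is zero, and so $\Delta_{\hat\omega}S\ge0$. By the strong maximum principle, $S\equiv1$.

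*Step 3: contradiction.* The function $v=h_{1\bar1}+h_{2\bar2}$ is bounded. Apply (6) in the coordinate frame, where $T=0$ and $f$ is constant. Since $h$ and $h^{-1}$ are bounded,
$$\Delta_{\hat\omega}v=\sum_jh^{a\bar m}h^{l\bar b}\,\partial_jh_{l\bar m}\,\partial_{\bar j}h_{a\bar b}\ge cS=c$$
for some constant $c>0$. For small $s>0$ it follows that $\Delta_{\hat\omega}(v-s|z|^2)>0$ everywhere. But $v-s|z|^2$ attains a maximum on $\mathbb C^2$, a contradiction. $\square$

**Proof of Theorem 1.** By (2), Proposition 5 applies with $\psi=\phi_1$ and $B=2$. It gives
$$\operatorname{tr}_\omega\omega'\le16\,e^{\sup F+A\operatorname{osc}\phi_1}.$$
Now apply Proposition 6. $\square$

The same proof gives the variant of Theorem 1 for $[\omega']\ne[\omega]$ in [W, §7]. One replaces the $2$ in (2) by $B=2\int\omega\wedge\omega'/\int\omega'^2$, and the constants then also depend on an upper bound for $B$.

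## 6. The gap estimate

In this section all norms and self-dual parts refer to $g$.

**Lemma 7.** *Let $A,C>0$. If $u\in C^\infty(M)$ satisfies $\inf u=0$ and $-2\le\Delta u\le Ce^{Au}$, then $\sup u$ is bounded in terms of $g$, $A$ and $C$.*

*Proof.* Choose $x_0,x_1$ with $u(x_0)=0$ and $u(x_1)=U:=\sup u$. Put $w=e^{-Au}$. Then
$$\Delta w\ge-Aw\,\Delta u\ge-AC,\qquad \Delta(U-u)\le2 .$$
The heat semigroup preserves inequalities and constants, and satisfies $e^{t\Delta}v=v+\int_0^te^{s\Delta}\Delta v\,ds$. For $t=1/(2AC)$ we obtain
$$(e^{t\Delta}w)(x_0)\ge\tfrac12,\qquad \big(e^{t\Delta}(U-u)\big)(x_1)\le2t .$$
Let $\Theta$ be the ratio of the maximum to the minimum of the kernel of $e^{t\Delta}$ on $M\times M$. Since $U-u\ge0$, the second inequality implies $\big(e^{t\Delta}(U-u)\big)(x_0)\le2t\Theta$. Finally,
$$Uw=(U-u)w+ue^{-Au}\le(U-u)+1/A .$$
Apply $e^{t\Delta}$ and evaluate at $x_0$. This gives $U/2\le2t\Theta+1/A$. $\square$

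We also need a linear estimate. If $\eta$ is a smooth closed 2-form with $[\eta]\in H^+_\omega$, then
$$\|\eta\|_{C^0}\le C(g)\,\|\eta^+\|_{C^{1/2}}. \tag{7}$$
To see this, write $\eta=\gamma+da$, where $\gamma$ is harmonic and self-dual, $d^*a=0$, and $a$ is orthogonal to the harmonic 1-forms. The sum $\eta^+=\gamma+d^+a$ is $L^2$-orthogonal. As $\gamma$ is harmonic, $\|\gamma\|_{C^{1/2}}\le C\|\gamma\|_{L^2}\le C\|\eta^+\|_{L^2}$. The Schauder estimate for $d^+\oplus d^*$ gives $\|a\|_{C^{1,1/2}}\le C\|\eta^+-\gamma\|_{C^{1/2}}$, and (7) follows.

**Proposition 8.** *There are uniform constants $\delta>0$ and $K\ge2$ with the following property. Let $\omega'$ be a solution with $[\omega']\in H^+_\omega$ and $\int\omega'^2=\int\omega^2$, and put $L=\sup_M\operatorname{tr}_\omega\omega'$. Then*
$$L\,\|N\|_{C^{1/2}}\le\delta\quad\Longrightarrow\quad L\le K.$$

*Proof.* Let $2\kappa>0$ be the average of $\operatorname{tr}_\omega\omega'$ with respect to $\omega^2$. Define a function $u$ and a closed form $\eta$ by
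$$\Delta u=\operatorname{tr}_\omega\omega'-2\kappa,\qquad\inf u=0,\qquad \omega'=\kappa\omega+dd^cu+\eta .$$
Since $|\Delta u|\le L$, the $W^{2,8}$ estimate gives $\|du\|_{C^{1/2}}\le C(g)L$.

We have $[\eta]\in H^+_\omega$ and $\operatorname{tr}_\omega\eta=0$. By (4), $\eta^+=P\eta=-P\,dd^cu$. So (3) and (7) give
$$\|\eta\|_{C^0}\le C(g)\,\|N\|_{C^{1/2}}\,L\le C(g)\,\delta .$$
Since $\omega\wedge\eta=0$, Stokes' theorem gives
$$\int\omega^2=\int\omega'^2=\kappa^2\int\omega^2+\int\eta^2 .$$
Here $\int\eta^2\ge0$ because $[\eta]\in H^+_\omega$. Thus $1-C(g)\delta^2\le\kappa^2\le1$.

Choose $\delta=\delta(g)$ so small that these bounds force $\kappa\omega+\eta^{1,1}\ge\frac12\omega$. Then
$$\Delta'u=2-\operatorname{tr}_{\omega'}(\kappa\omega+\eta^{1,1})\le2-\tfrac12\operatorname{tr}_{\omega'}\omega .$$
Proposition 5 with $\psi=u$ gives $\operatorname{tr}_\omega\omega'\le Ce^{Au}$, with $A$ and $C$ uniform. Hence $-2\le\Delta u\le Ce^{Au}$. Lemma 7 bounds $\sup u$ uniformly, and therefore $L\le Ce^{A\sup u}$ is uniformly bounded. $\square$

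## 7. Proof of Theorem 2

For $t\in[0,1]$ put $F_t=tF+c_t$, with the constant $c_t$ chosen so that $\int e^{F_t}\omega^2=\int\omega^2$. Then $F_0=0$, $F_1=F$ and $|c_t|\le\sup|F|$. Take $\delta$ and $K$ from Proposition 8 for the bound $\|F_t\|_{C^2}\le2\|F\|_{C^2}$.

*Choice of $\epsilon$.* Recall that $\|N\|_{C^1}\le C(g)$. If $m=\sup|N|$, then $|N|\ge m/2$ on a ball of radius $m/C(g)$. So $m^5\le C(g)\|N\|_{L^1}$, and
$$\|N\|_{C^{1/2}}\le C(g)\,m^{1/2}\le C(g)\,\|N\|_{L^1}^{1/10}.$$
Choose a uniform $\epsilon>0$ so that $\|N\|_{L^1}<\epsilon$ implies
$$2K\,\|N\|_{C^{1/2}}\le\delta. \tag{8}$$

Let $I$ be the set of $t\in[0,1]$ for which there is a smooth closed positive $(1,1)$-form $\omega_t$ with
$$\omega_t^2=e^{F_t}\omega^2,\qquad[\omega_t]\in H^+_\omega,\qquad\operatorname{tr}_\omega\omega_t\le K.$$
Taking $\omega_0=\omega$ shows that $0\in I$. By Proposition 6 and the Arzelà–Ascoli theorem, $I$ is closed.

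*Openness.* Let $t\in I$. Let $Z$ be the Banach space of closed real 2-forms of class $C^{2,1/2}$ whose cohomology class lies in $H^+_\omega$. Consider the smooth map
$$\Phi:Z\to C^{2,1/2}(\Lambda^4\oplus P\Lambda^2),\qquad\Phi(\beta)=(\beta^2,P\beta).$$
Its derivative at $\omega_t$ is $\beta\mapsto(2\omega_t\wedge\beta,P\beta)$. By (4), up to a smooth bundle isomorphism this is the map $\beta\mapsto\beta^+$ for the metric of $\omega_t$.

This map is injective on $Z$: if $\beta^+=0$, then $0\le\int\beta^2=-\|\beta\|_{L^2}^2$. The exact forms have codimension $b^+$ in $Z$, and by Hodge theory their image has codimension $b^+$ in the self-dual forms of class $C^{2,1/2}$. Being injective, the map is therefore also surjective.

By the inverse function theorem, for $s$ near $t$ there is $\omega_s\in Z$ near $\omega_t$ with $\Phi(\omega_s)=(e^{F_s}\omega^2,0)$. This is a closed positive $(1,1)$-form with $\operatorname{tr}_\omega\omega_s\le2K$, and it is smooth by (R1). By (8), Proposition 8 improves the bound to $\operatorname{tr}_\omega\omega_s\le K$. So $s\in I$.

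Hence $I=[0,1]$, and $\omega'=\omega_1$ solves (1) with $[\omega']\in H^+_\omega$. If $b^+=1$, then $[\omega']=\kappa[\omega]$ for some $\kappa\in\mathbb R$. Equality of volumes gives $\kappa^2=1$, and $\int\omega\wedge\omega'>0$ gives $\kappa=1$. $\square$
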